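\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Splitting of steady K\"ahler Ricci solitons]{A short proof of the splitting of steady K\"ahler Ricci solitons with non-negative Ricci curvature and integrable scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of P.-Y. Chan: if a complete gradient steady K\"ahler Ricci soliton is not Ricci flat, has $\Ric\geq 0$, and its scalar curvature $S$ satisfies $\liminf_{r\to\infty}r^{-1}\int_{B_r}S=0$, then it is covered by the product of the cigar soliton, a complex Euclidean space and a compact K\"ahler Ricci flat manifold. The proof rests on the divergence of one vector field and on one application of Fubini's theorem. With an additional computation, it extends to Riemannian steady solitons with $0\leq 2\Ric\leq Sg$.
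\end{abstract}

\maketitle

\section{Introduction}

A gradient Ricci soliton $(M,g,f)$ consists of a Riemannian manifold and a smooth function for which $\Ric+\na^2f=\lambda g$, with $\lambda$ constant. Solitons generalize Einstein metrics, and they generate the self similar solutions that serve as models for singularities of the Ricci flow. This note concerns the steady case
\begin{equation}\label{soliton}
\Ric+\na^2f=0,
\end{equation}
whose basic example is Hamilton's cigar $\Sigma$ \cite{Hamilton88}.

The scalar curvature $S$ of the cigar is integrable. Deruelle \cite{Deruelle} discovered that, under non-negative sectional curvature, this property singles out the cigar up to flat factors and quotients. Catino, Mastrolia and Monticelli \cite{CMM} showed that it is enough to assume
\begin{equation}\label{int}
\liminf_{r\to\infty}\frac1r\int_{B_r}S=0,
\end{equation}
and Munteanu, Sung and Wang \cite{MSW} found another approach.

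\begin{thm}[\cite{Deruelle}, \cite{CMM}, \cite{MSW}]\label{sec}
A non-flat complete gradient steady Ricci soliton of real dimension $m$ which has non-negative sectional curvature and satisfies \eqref{int} is a quotient of $\Sigma\times\R^{m-2}$.
\end{thm}

For K\"ahler solitons, Chan \cite{Chan} needed a sign only on the Ricci curvature. Our purpose is to give a simpler proof of that result.

\begin{thm}[\cite{Chan}]\label{main}
Suppose that a complete gradient steady K\"ahler Ricci soliton $(M,g,f)$ of complex dimension $n\geq2$ has $\Ric\geq0$, is not Ricci flat, and satisfies \eqref{int}. Then $M$ is isometric to a quotient of $\Sigma\times\C^{n-1-k}\times N$, where $N$ is a simply connected compact K\"ahler Ricci flat manifold of some complex dimension $k\geq0$.
\end{thm}

As pointed out in \cite{Chan}, the product of Cao's soliton on $\C^2$ \cite{Cao} with a flat torus shows that \eqref{int} cannot be dropped. For recent work on steady solitons with integrable decay of the Ricci curvature and no sign condition, see Hsiao \cite{Hsiao}.

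The proof in \cite{Chan} has an analytic half and a geometric half, and we shorten both. The analytic half consists of two successive integral arguments. The first, taken from \cite{MSW}, gives $S^2=2|\Ric|^2$. The second uses this identity to show that $\na f$ is an eigenvector of $\Ric$, a property whose role goes back to \cite{Deruelle}. We replace both by the observation that the divergence of
\[
X=\frac{\na S-S\na f}{1+e^f}
\]
is a sum of two non-negative terms, while $|X|\leq S$. It follows at once that $S$ is a constant multiple of $e^f$. In this language, the argument of \cite{MSW} uses the field $\na S-S\na f$ with no weight, and Chan's uses it with the weight $-f/\sqrt{1+f^2}$, which has no sign a priori. A weight that is positive, bounded and decreasing does both jobs together. The cutoff argument is a case of Karp's Stokes theorem \cite{Karp}, and the passage to a splitting $\Sigma\times Y$ of the universal cover is a variant of Chan's.

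The geometric half produces the compact factor. In \cite{Chan} the regular level sets of $f$ are shown to be compact. This involves comparing their metrics along the gradient flow, relating their intrinsic balls to balls of $M$, and using the coarea formula; the extra direction in the level sets is removed afterwards. We need none of these steps. Deck transformations fix the tip of the cigar, so $M$ is a bundle of cigars over a Ricci flat manifold $Z$ covered by $Y$, and Fubini's theorem bounds the volume growth of $Z$ by the integral of $S$. Like Chan, we then conclude with the theorems of Calabi--Yau and Cheeger--Gromoll. The manifold $Z$ plays the part of the soul in \cite{Deruelle}.

The analytic step uses the K\"ahler condition only through the inequalities
\begin{equation}\label{pinch}
0\leq 2\Ric\leq Sg.
\end{equation}
At the cost of one further computation, they suffice for the whole argument.

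\begin{thm}\label{real}
Suppose that a complete gradient steady Ricci soliton is not Ricci flat and satisfies \eqref{int} and \eqref{pinch}. Then it is isometric to a quotient of $\Sigma\times\R^l\times N$, where $l\geq0$ and $N$ is a simply connected compact Ricci flat manifold.
\end{thm}

\begin{remark}
Theorem \ref{real} also contains Theorem \ref{sec}. Indeed, non-negative sectional curvature implies \eqref{pinch}, and it forces $N$ to be flat, hence a point.
\end{remark}

Section 2 fixes notation and states the classical results that we use. Theorem \ref{main} is proved in Section 3, apart from a proposition on quotients of $\Sigma\times Y$, which is established in Section 4. Section 5 contains the proof of Theorem \ref{real} and is not needed for Theorem \ref{main}.

\section{Preliminaries and notations}

Manifolds are connected, and symmetric $2$-tensors are identified with endomorphisms by means of $g$. We write $B_r$ for the geodesic ball of radius $r$ about a base point. When $S\geq0$, condition \eqref{int} does not depend on this point, and it is unaffected by scaling $g$.

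Every solution of \eqref{soliton} satisfies the standard identities (see \cite{Hamilton95}, \cite{Chowetal})
\begin{equation}\label{ids}
\Delta f=-S,\qquad \na S=2\Ric(\na f),\qquad |\na f|^2+S=\text{const}.
\end{equation}
Our solitons have $\Ric\geq0$ and $\Ric\not\equiv0$, so the constant is positive. We scale $g$ to make it $1$; then $|\na f|\leq1$.

In this normalization, the cigar $\Sigma$ is the plane with
\[
g_\Sigma=dt^2+4\tanh^2(t/2)\,d\theta^2,\qquad S_\Sigma=\cosh^{-2}(t/2),
\]
where $t$ is the distance from the tip $o$. The tip is the only maximum point of $S_\Sigma$, so every isometry of $\Sigma$ fixes it.

We use four classical theorems, all of which are also used in \cite{Chan}.

\begin{enumerate}
\item[(A)] (de Rham, see \cite{KN}.) A parallel orthogonal decomposition of the tangent bundle of a complete simply connected Riemannian manifold comes from a Riemannian product decomposition. If the manifold is K\"ahler and the summands are invariant under the complex structure $J$, it is a product of K\"ahler manifolds.
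\item[(B)] (Hamilton \cite{Hamilton88}, see also \cite{BM}.) Up to scaling, $\Sigma$ is the only complete gradient steady Ricci soliton of real dimension $2$ with positive curvature.
\item[(C)] (Calabi, Yau \cite{Yau}.) On a complete non-compact manifold with $\Ric\geq0$, one has $\liminf_{r\to\infty}r^{-1}\Vol(B_r)>0$.
\item[(D)] (Cheeger--Gromoll \cite{CG}.) The universal cover of a compact manifold with $\Ric\geq0$ is isometric to $\R^l\times N$, with $N$ compact and simply connected.
\end{enumerate}

\section{Proof of Theorem \ref{main}}

We begin with the analytic step, which needs no complex structure.

\begin{prop}\label{key}
Let $(M,g,f)$ be a complete gradient steady Ricci soliton which is not Ricci flat and satisfies \eqref{int} and \eqref{pinch}. Then
\[
2\Ric(\na f)=S\na f,\qquad 2|\Ric|^2=S^2,\qquad S=ce^f
\]
for some constant $c>0$.
\end{prop}

\begin{proof}
The tensor $T=Sg-2\Ric$ is divergence free by the contracted Bianchi identity, and $0\leq T\leq Sg$ by \eqref{pinch}. Put
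\[
X=-\frac{T(\na f)}{1+e^f}.
\]
Then $|X|\leq S$, and since $\na^2f=-\Ric$,
\begin{equation}\label{div}
\Div X=\frac{\la T,\Ric\ra}{1+e^f}+\frac{e^f\,T(\na f,\na f)}{(1+e^f)^2}.
\end{equation}
Both terms are non-negative, because $T\geq0$ and $\Ric\geq0$. Take a Lipschitz function $\phi\geq0$ which equals $1$ on $B_{r/2}$, vanishes outside $B_r$, and has $|\na\phi|\leq2/r$. Then
\[
\int_{B_{r/2}}\Div X\leq\int_M\phi\Div X=-\int_M\la\na\phi,X\ra\leq\frac2r\int_{B_r}S.
\]
By \eqref{int}, the right side tends to $0$ along a sequence $r\to\infty$. Hence both terms in \eqref{div} vanish identically.

The vanishing of the first term says that $S^2=2|\Ric|^2$. As $T\geq0$, the vanishing of the second gives $T(\na f)=0$, that is, $2\Ric(\na f)=S\na f$. By \eqref{ids} this reads $\na S=S\na f$, so $S=ce^f$. Finally $c>0$, since $\Ric\geq0$ and $\Ric\not\equiv0$.
\end{proof}

\begin{prop}\label{split}
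Under the hypotheses of Theorem \ref{main}, the universal cover of $M$ is a K\"ahler product $\Sigma\times Y$, with $Y$ complete, simply connected and Ricci flat.
\end{prop}

\begin{proof}
For a unit vector $v$ we have
\[
0\leq2\Ric(v,v)=\Ric(v,v)+\Ric(Jv,Jv)\leq S,
\]
so Proposition \ref{key} applies. In particular $S>0$, and $P=2\Ric/S$ is a smooth tensor on $M$ which commutes with $J$. The open set $U=\{\na f\neq0\}$ is dense, because $\Delta f=-S<0$.

On $U$, consider the plane field $L=\operatorname{span}\{\na f,J\na f\}$. By Proposition \ref{key}, $P$ is the identity on $L$. Since $P\geq0$ has trace $2$, it is the orthogonal projection onto $L$. Thus $\Ric$ takes values in $L$, and for every vector $v$,
\[
\na_v\na f=-\Ric(v)\in L,\qquad \na_v(J\na f)=-J\Ric(v)\in L.
\]
So $L$ is parallel, which means that $\na P=0$ on $U$. By continuity, $P$ is a parallel orthogonal projection of rank $2$ on all of $M$.

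By (A), the universal cover splits as $\Sigma'\times Y$, with factors tangent to the image and the kernel of $P$. As $\Ric=SP/2$, the factor $Y$ is Ricci flat and the surface $\Sigma'$ has positive curvature. Equation \eqref{soliton} restricts to the totally geodesic slices $\Sigma'\times\{y\}$, so $\Sigma'$ is the cigar by (B). The product is K\"ahler because $P$ commutes with $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma\times Y$ be the universal cover given by Proposition \ref{split}. Proposition \ref{compact} below shows that $Y$ is isometric to $\R^l\times N$, with $N$ compact, simply connected and Ricci flat. It remains to see that this splitting respects $J$. A parallel vector field on $N$ is a gradient, so it vanishes at a point and hence everywhere. The parallel vector fields of $Y$ therefore span exactly the directions tangent to $\R^l$. As $J$ maps parallel fields to parallel fields, both factors are $J$ invariant. Thus $N$ is K\"ahler, of complex dimension $k$ say, and $\R^l=\C^{n-1-k}$.
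\end{proof}

\section{Geometry of $(\Sigma\times Y)/\Gamma$}

Here we prove the proposition used above. The manifold $Y$ need not be K\"ahler.

\begin{prop}\label{compact}
Let $M$ be a complete Riemannian manifold whose universal cover is $\Sigma\times Y$, with $Y$ Ricci flat. If $M$ satisfies \eqref{int}, then $Y$ is isometric to $\R^l\times N$, with $N$ compact, simply connected and Ricci flat.
\end{prop}

\begin{proof}
Write $M=(\Sigma\times Y)/\Gamma$, where $\Gamma$ is the deck group. Each $\gamma\in\Gamma$ preserves $\ker\Ric=TY$ and its orthogonal complement $T\Sigma$. Hence $\gamma(x,y)=(\gamma_1x,\gamma_2y)$ for isometries $\gamma_1$ of $\Sigma$ and $\gamma_2$ of $Y$, and $\gamma_1$ fixes the tip $o$. So $\Gamma$ preserves $\{o\}\times Y$ and acts on it freely and properly discontinuously. The quotient $Z=Y/\Gamma$ is then a complete Ricci flat manifold with universal cover $Y$. Over any sufficiently small open set $V\subset Z$, the map
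\[
\pi:M\to Z,\qquad [x,y]\mapsto[y],
\]
is the projection of a Riemannian product $\Sigma\times V\to V$.

Fix $y_0\in Y$, and center the balls $B_r\subset M$ at $[o,y_0]$ and the balls $B^Z_r\subset Z$ at $[y_0]$. Let $D\subset\Sigma$ be the unit disc about $o$, which is preserved by every $\gamma_1$. The set
\[
\Omega_r=\{[x,y]: x\in D,\ d_Y(y,y_0)<r\}
\]
lies in $B_{r+1}$. It is the union of the unit discs about the tips in the fibers of $\pi$ over $B^Z_r$. Since $S=S_\Sigma$ on each fiber, Fubini's theorem gives
\[
\Vol(B^Z_r)\int_DS_\Sigma=\int_{\Omega_r}S\leq\int_{B_{r+1}}S.
\]
Now \eqref{int} yields $\liminf_{r\to\infty}r^{-1}\Vol(B_r^Z)=0$. So $Z$ is compact by (C), and the conclusion follows from (D).
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The exponential decay of $S$ obtained in \cite{Chan} can be read off from the fibration. The distance $r$ from $[x,y]$ to $[o,y_0]$ differs from $d_\Sigma(x,o)$ by at most the diameter of $Z$, so $C^{-1}e^{-r}\leq S\leq Ce^{-r}$ for some constant $C$.
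\end{remark}

\section{Proof of Theorem \ref{real}}

Without a complex structure, we need another reason for $2\Ric/S$ to be parallel. It is supplied by the standard equations (see \cite{Chowetal}, \cite{PW})
\begin{equation}\label{bochner}
\Delta_fS=-2|\Ric|^2,\qquad \Delta_fR_{ij}=-2\sum_{k,l}R_{ikjl}R_{kl}.
\end{equation}
Here $\Delta_f=\Delta-\na_{\na f}$, components are taken in an orthonormal frame, and the sign convention is that $R_{1212}$ is a sectional curvature.

\begin{proof}[Proof of Theorem \ref{real}]
By Proposition \ref{key}, $S=ce^f>0$, and the eigenvalues $\lambda_i$ of $\Ric$ satisfy $\sum_i\lambda_i(S-2\lambda_i)=0$. Each summand is non-negative by \eqref{pinch}, so each $\lambda_i$ is $0$ or $S/2$. Thus $P=2\Ric/S$ is an orthogonal projection of rank $2$. Its image $L$ contains $\na f$, again by Proposition \ref{key}. Let $K$ be the sectional curvature of $L$.

Since $|P|^2=2$, we have $\la\na_vP,P\ra=0$ for all $v$, and $\la\Delta_fP,P\ra=-|\na P|^2$. Pairing the second equation of \eqref{bochner} with $P$, and using $\Ric=SP/2$, we get
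\[
-2SK=\la\Delta_f\Ric,P\ra=\Delta_fS-\frac S2|\na P|^2=-S^2-\frac S2|\na P|^2.
\]
Therefore
\begin{equation}\label{gradP}
|\na P|^2=4K-2S.
\end{equation}

Next we compute $K$. Differentiating $P^2=P$ gives $P(\na_vP)P=0$, so
\[
(\na_v\Ric)(a,b)=\tfrac12\la\na S,v\ra\la a,b\ra\qquad\text{for }a,b\in L.
\]
At a point where $\na f\neq0$, choose a unit vector $e\in L$ orthogonal to $\na f$. The Ricci identity applied to \eqref{soliton} gives
\begin{align*}
K|\na f|^2&=(\na_{\na f}\Ric)(e,e)-(\na_e\Ric)(\na f,e)\\
&=\tfrac12\la\na S,\na f\ra=\tfrac12S|\na f|^2.
\end{align*}
So $K=S/2$ there, and \eqref{gradP} shows that $\na P=0$ on $\{\na f\neq0\}$. This set is dense because $\Delta f<0$, and hence $P$ is parallel on $M$.

As in the last paragraph of the proof of Proposition \ref{split}, (A) and (B) now show that the universal cover of $M$ is $\Sigma\times Y$, with $Y$ Ricci flat. Proposition \ref{compact} finishes the proof.
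\end{proof}

\end{document}
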